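\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Nonorientable surfaces bounded by torus knots]{Nonorientable surfaces
bounded by torus knots: a short proof of Allen's geography theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen determined, apart from points on one line, which pairs of normal Euler
number and first Betti number occur for nonorientable surfaces in $B^4$ bounded
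by $T(2,n)$ or $T(3,n)$. We give a short proof of both theorems. Comparing a
surface with a single M\"obius band reduces the problem to surfaces with
definite two-fold branched cover. Two facts about the standard lattice then
finish the argument: a vector in $\Z^3$ of square $3$ modulo $4$ has all
coordinates odd, and $\Z^N$ does not contain $E_6$. The proof uses neither knot
Floer homology, the Arf invariant, nor formulas for signatures of torus knots.
Its one deep input is Donaldson's diagonalization theorem.
\end{abstract}

\maketitle

\section{Introduction}

A nonorientable surface $F\subset B^4$ bounded by a knot has two basic
invariants: its first Betti number $h(F)$ and its normal Euler number $e(F)$.
Throughout, such surfaces are smooth, compact, connected, and properly embedded.

\begin{defn}
A pair $(e,h)$ is \emph{realizable} for a knot $K\subset S^3$ if it equals
$(e(F),h(F))$ for some nonorientable $F\subset B^4$ with $\partial F=K$. The
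\emph{wedge} with vertex $(e_0,1)$ is
\[W(e_0)=\{(e_0\pm 2m,\;1+m+2l)\mid m,l\in\Z_{\geq 0}\}.\]
\end{defn}

Allen \cite{allen} posed the geography problem of finding all realizable pairs
for a given knot. We reprove her two main results, which concern positive torus
knots.

\begin{thm}[Allen]\label{T2}
Let $n>0$ be odd. Every pair in
\[W(-2n)\cup\{(2+2m,\,n+m)\mid m\geq 0\}\]
is realizable for $T(2,n)$. Any further realizable pair has the form
\begin{enumerate}
\item $(4-2n+2m,\,1+m)$ with $0\leq m<n-1$, if $n\equiv 1\pmod 4$,
\item $(8-2n+2m,\,3+m)$ with $0\leq m<n-3$, if $n\equiv 3\pmod 4$.
\end{enumerate}
\end{thm}

\noindent The lists in \cite{allen} also include the endpoint $(2,n)$, which is
already among the realized pairs; see \cite{sato}.

\begin{thm}[Allen]\label{T3}
Let $n=3k+d$ with $k\geq 0$ and $d\in\{1,2\}$. Every pair in $W(-4n+2+4k)$ is
realizable for $T(3,n)$. If $n\equiv 4$ or $5\pmod 6$, there are no others.
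Otherwise, any further realizable pair has the form
\begin{enumerate}
\item $\left(\frac{8(1-n)}{3}+2+2m,\,1+m\right)$ with $m\geq 0$,
if $n\equiv 1\pmod 6$,
\item $\left(\frac{8(2-n)}{3}+2+2m,\,3+m\right)$ with $m\geq 0$,
if $n\equiv 2\pmod 6$.
\end{enumerate}
\end{thm}

\noindent The numbered lists consist of the pairs that Allen calls unknown, and
the theorems make no claim about their realizability. Sato \cite{sato} has since
realized those for $T(2,n)$ with $n=5,7,9,11$, while Konno, Miyazawa, and
Taniguchi \cite{kmt} have excluded those for $T(3,n)$ with $n\equiv 1\pmod 6$.

Allen's proof intersects four constraints: the signature bound of Gordon and
Litherland \cite{gl}, Massey's congruence \cite{massey}, the Klein bottle
obstruction of Gilmer and Livingston \cite{gilmer-livingston}, and the Upsilon
bound of Ozsv\'ath, Stipsicz, and Szab\'o \cite{oss}. To apply them, she computes
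Arf invariants, signatures (by the recursion of \cite{glm}), and Upsilon
invariants (by the recursion of \cite{fk}). Sabloff \cite{sabloff} extended the
case $n\equiv 4,5\pmod 6$ to a larger class of torus knots, again using the
signature and Upsilon bounds.

Here the only knot invariant we compute is the determinant. Both families bound a
M\"obius band $M$ given by one construction. The Gordon--Litherland formula shows
that a surface outside the wedge of $M$ has a definite branched cover, of sign
opposite to that of the cover of $M$. Each of the two possible signs is then
handled by a few lines of lattice arithmetic (Proposition~\ref{three} and
Lemma~\ref{E6}). Donaldson's theorem takes the place of knot Floer homology, and
it is needed only for $T(3,n)$ with $n\equiv 4,5\pmod 6$.

Several ingredients are borrowed. The realizable pairs are constructed as in
\cite{allen}. The band $M$ comes from Batson's pinch move \cite{batson}, and we
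find its Euler number from the torus framing, as Sabloff does
\cite[\S2.2]{sabloff}. Jabuka and Kelly \cite{jabuka-kelly} applied Donaldson's
theorem to branched covers of nonorientable surfaces. Section~\ref{secT3} adapts
the familiar proof that the Poincar\'e sphere bounds definite manifolds of only
one sign; see \cite{issa-mccoy} for results of this kind on Seifert spaces.

\section{Background}

We first fix conventions, and then state the results that will be quoted.

\subsection{The normal Euler number}\label{euler}

Let $\partial F=K$. Take a section $t$ of the normal bundle of $F$ that is
transverse to the zero section and nonzero along $K$, and let $z(t)$ be the
signed count of its zeros. Then
\begin{equation}\label{edef}
e(F)=z(t)-\lk(K,t(K))
\end{equation}
does not depend on $t$. For a nowhere zero section, this is the definition in
\cite{allen}. Orientable surfaces have $e=0$.

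The two standard projective planes in $S^4$ have Euler numbers $\pm2$, so
connected sum with them changes $(e,h)$ by $(\pm 2,1)$. In particular, if
$(e_0,1)$ is realizable, then so is all of $W(e_0)$: add $m$ planes of one sign,
and then $l$ planes of each sign.

\subsection{Two-fold branched covers}

Write $\Sigma(K)$ and $\Sigma(F)$ for the two-fold covers of $S^3$ and $B^4$
branched over $K$ and $F$, with the lifted orientations. The group
$H_1(\Sigma(K))$ has odd order $\det K=|\Delta_K(-1)|$, so the intersection form
of $\Sigma(F)$ is nondegenerate. The knot signature is normalized by
$\sigma(T(2,3))=-2$.

\begin{thm}[Gordon--Litherland \cite{gl}]\label{GL}
If $\partial F=K$, then $\sigma(K)=\sign\Sigma(F)+\frac12e(F)$.
\end{thm}

\begin{thm}[Murasugi \cite{murasugi}]\label{Mur}
Every knot satisfies $\sigma(K)\equiv\det K-1\pmod 4$.
\end{thm}

We use two standard descriptions of branched covers.
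\begin{itemize}
\item[(A)] If $F$ is obtained from a trivial disk by attaching one band, then
$\Sigma(F)$ is $B^4$ with one $2$--handle \cite{akbulut-kirby}. Its intersection
form is therefore $\langle\pm\det K\rangle$.
\item[(B)] If $F$ is the pushed-in fiber surface of $T(3,r)$, then $\Sigma(F)$ is
the Milnor fiber of $x^2+y^3+z^r$. For $r=4$ and $r=5$ its intersection form is
the negative definite root lattice $-E_6$ and $-E_8$, respectively
\cite{durfee,gompf-stipsicz}.
\end{itemize}

The next lemma is also known; its first assertion goes back to Massey
\cite{massey}. We prove it with the transfer sequence (compare
\cite{lee-weintraub}).

\begin{lem}\label{odd}
We have $b_2(\Sigma(F))=h(F)$. If $F$ is nonorientable, then some class in
$H_2(\Sigma(F);\Z)$ has odd square.
\end{lem}

\begin{proof}
Put $\Sigma=\Sigma(F)$ and triangulate the pair $(B^4,F)$. With $\Z/2$
coefficients, the sequence
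\[0\to C_*(B^4,F)\to C_*(\Sigma)\to C_*(B^4)\to 0\]
is exact, where the first map sends a simplex to the sum of its two lifts. Hence
\[H_i(\Sigma;\Z/2)\cong H_i(B^4,F;\Z/2)\cong\widetilde H_{i-1}(F;\Z/2)
\qquad (i\geq 1).\]
These groups vanish for $i=1,3$. By universal coefficients, $b_2(\Sigma)=h(F)$,
and every class in $H_2(\Sigma;\Z/2)$ has an integral lift. It remains to find a
mod $2$ class of nonzero square.

Take a one-sided simple closed curve $c\subset F$ and an isotopic curve $c'$
crossing it at a single point $x$. Span them by immersed disks $D,D'$ in $B^4$
that are normal to $F$ along their boundaries, leave $F$ in opposite directions
at $x$, and are otherwise in general position. This is possible because a plane
bundle over a circle has a nowhere zero section with any given direction at one
point. The preimages of $D$ and $D'$ are closed immersed surfaces in $\Sigma$,
and under the isomorphism above both correspond to $[c]$.

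Each point of $D\cap D'$ other than $x$ lies off $F$, so it lifts to two
intersection points. Near $x$, model the cover by $(z,w)\mapsto(z,w^2)$, with
$D=\R\times\R_{\geq0}$ and $D'=i\R\times\R_{\leq0}$. The preimages $\R\times\R$
and $i\R\times i\R$ meet once, transversely. The total is odd.
\end{proof}

\subsection{Definite manifolds}

Let $\Z^N$ carry the standard dot product.

\begin{thm}[Donaldson \cite{donaldson}]\label{Don}
If $Z$ is a closed, oriented, smooth, positive definite $4$--manifold, then the
lattice $H_2(Z)/\mathrm{torsion}$ is isometric to $\Z^{b_2(Z)}$.
\end{thm}

\noindent For $b_2(Z)\leq 3$ no gauge theory is involved, since every positive
definite unimodular lattice of rank at most $3$ is standard
\cite[Chapter II]{milnor-husemoller}.

\begin{cor}\label{glue}
Suppose that $\Sigma(K)$ bounds smooth $4$--manifolds $X_+$ and $X_-$ that are
positive and negative definite, respectively. Then the intersection lattices of
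$X_+$ and $-X_-$ embed as orthogonal sublattices of $\Z^N$, where
$N=b_2(X_+)+b_2(X_-)$.
\end{cor}

\begin{proof}
Since $\Sigma(K)$ is a rational homology sphere, the rational intersection form
of $Z=X_+\cup(-X_-)$ is the orthogonal sum of the forms of the two pieces. Apply
Theorem~\ref{Don} to $Z$.
\end{proof}

\section{The geography problem for the two families}\label{common}

In this section $K=T(p,n)$ with $p\in\{2,3\}$. Write $n=pj+\varepsilon$ with
$\varepsilon=\pm1$, choosing $\varepsilon=1$ when $p=2$.

\subsection{A M\"obius band}

\begin{lem}\label{band}
The knot $K$ bounds a M\"obius band $M\subset B^4$ with normal Euler number
\[e_0=\begin{cases}-2n&\text{if }p=2,\\ -8j-2\varepsilon&\text{if }p=3.\end{cases}\]
The intersection form of $\Sigma(M)$ is $\langle s\det K\rangle$, where $s=-1$ if
$p=3$ and $n\equiv4,5\pmod 6$, and $s=1$ otherwise.
\end{lem}

\begin{proof}
On the standard torus $T\subset S^3$, straight curves in the classes $(p-1,n-j)$
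and $(1,j)$ cross exactly once, because $|pj-n|=1$. The two smoothings of this
crossing are simple closed curves representing the sum and the difference of the
classes. The first is $K$. The second has class $(p-2,n-2j)$, that is, $(0,1)$ or
$(1,n-2j)$, so it is an unknot $U$. Join the two smoothings by a saddle cobordism
in $T\times[0,1]\subset S^3\times[0,1]$, and cap $U$ with a trivial disk. The
resulting surface $M$ has Euler characteristic $0$ and boundary $K$, so it is a
M\"obius band.

The normal vector to $T$ in $S^3$ is a nowhere zero normal field on the
cobordism, and it gives a curve of class $(a,b)$ the framing $ab$. Its extension
over the disk therefore has $(p-2)(n-2j)$ zeros, counted with sign. By
\eqref{edef},
\[e(M)=(p-2)(n-2j)-pn=e_0.\]

By (A), the form of $\Sigma(M)$ is $\langle s\det K\rangle$ for some $s=\pm1$. A
sign is determined by its residue modulo $4$, and Theorems~\ref{GL} and~\ref{Mur}
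give
\[s\equiv\det K-1-\tfrac12e_0\pmod 4.\]
For $p=2$ we have $\Delta_K(t)=(t^n+1)/(t+1)$, so $\det K=n$ and
$s\equiv 2n-1\equiv 1$. For $p=3$ we have
$\Delta_K(t)=(t^{2n}+t^n+1)/(t^2+t+1)$ and $-\frac12e_0\equiv\varepsilon$. The
four cases are as follows.
\[
\begin{array}{c|rrrr}
n\bmod 6&1&2&4&5\\ \hline
\det K&1&3&3&1\\
\varepsilon&1&-1&1&-1\\
s&1&1&-1&-1
\end{array}
\]
These are the asserted signs.
\end{proof}

\subsection{Surfaces outside the wedge}

By Section~\ref{euler}, every pair in $W(e_0)$ is realizable. All other
realizable pairs lie on one ray.

\begin{prop}\label{ray}
Suppose that a nonorientable surface $F$ bounded by $K$ realizes a pair
$(e,h)\notin W(e_0)$. Then $e=e_0+2s(h+1)$, and $\Sigma(F)$ is definite of sign
$-s$.
\end{prop}

\begin{proof}
The form of $\Sigma(F)$ has $h$ eigenvalues by Lemma~\ref{odd}, all nonzero. If
$a$ of them have sign $s$, then $\sign\Sigma(F)=s(2a-h)$. Applying
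Theorem~\ref{GL} to $F$ and to $M$ and subtracting, we get
\[e=e_0+2s(h+1-2a).\]
If $1\leq a\leq h$, then $m=|h+1-2a|$ is at most $h-1$ and has the same parity as
$h-1$. Thus $h=1+m+2l$ with $l\geq0$, and $(e,h)\in W(e_0)$. So $a=0$.
\end{proof}

\begin{prop}\label{three}
In the situation of Proposition~\ref{ray}, suppose that $s=1$ and
$\det K\equiv3\pmod4$. Then $h\geq3$.
\end{prop}

\begin{proof}
Suppose $h\leq2$. By Corollary~\ref{glue}, the lattices of $\Sigma(M)$ and
$-\Sigma(F)$ embed orthogonally in $\Z^{h+1}\subset\Z^3$. The generator $v$ of
the first satisfies $v_1^2+v_2^2+v_3^2=\det K\equiv3\pmod4$, so every $v_i$ is
odd. Each vector $x$ of the second then satisfies
\[x\cdot x\equiv x_1+x_2+x_3\equiv x\cdot v=0\pmod 2,\]
contrary to Lemma~\ref{odd}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $e_0=-2n$, $s=1$, and $\det K=n$. We have seen that $W(-2n)$ is realizable.
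The standard Seifert surface of $T(2,n)$ has $e=0$ and first Betti number $n-1$.
Adding $m+1$ projective planes of Euler number $2$ to it realizes $(2+2m,n+m)$.

By Proposition~\ref{ray}, a realizable pair outside $W(-2n)$ has the form
$(2-2n+2h,h)$. Those with $h\geq n$ are the pairs just constructed. For the
others $1\leq h<n$, and putting $h=1+m$ gives list (1). If $n\equiv3\pmod4$, then
$h\geq3$ by Proposition~\ref{three}, and putting $h=3+m$ gives list (2).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{secT3}

Two lemmas deal with the case $s=-1$.

\begin{lem}\label{filling}
If $n\equiv4$ or $5\pmod6$, then $\Sigma(T(3,n))$ bounds a smooth negative
definite $4$--manifold $V_n$ whose intersection lattice contains $-E_6$.
\end{lem}

\begin{proof}
For $n=4,5$ use (B) and the inclusion $E_6\subset E_8$. We now pass from $n$ to
$n+6$.

Let $A$ be the axis of the closed $3$--braid $T(3,n)$, with meridian $\mu$ and
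longitude $\lambda$. Surgery on $A$ with slope $\mu-2\lambda$ returns $S^3$ and
adds two positive full twists to the braid, producing $T(3,n+6)$. Since $A$ links
the braid three times, its preimage $\tilde A\subset\Sigma(T(3,n))$ is connected.
Its meridian $\tilde\mu$ covers $\mu$ once, and the preimage $\tilde\lambda$ of
$\lambda$ covers $\lambda$ twice. The preimage of a spanning disk of $A$ shows
that $\tilde A$ is null-homologous, with Seifert longitude $\tilde\lambda$.

The slope $\tilde\mu-\tilde\lambda$ covers $\mu-2\lambda$ once, so the covering
extends over the surgery solid tori without further branching. Hence
$\Sigma(T(3,n+6))$ is $(-1)$--surgery on $\tilde A$. Let $V_{n+6}$ be $V_n$ with
a $(-1)$--framed $2$--handle attached along $\tilde A$. Because $\tilde A$ is
null-homologous in $\partial V_n$, the handle adds an orthogonal summand
$\langle-1\rangle$ to the intersection form.
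\end{proof}

The second lemma is a classical fact about root lattices.

\begin{lem}\label{E6}
The lattice $E_6$ does not embed in $\Z^N$ for any $N$.
\end{lem}

\begin{proof}
The Dynkin diagram of $E_6$ is a chain $a',a,z,b,b'$ with one more vertex $c$
joined to $z$. Under an embedding, each vertex becomes a vector of square $2$,
which has exactly two nonzero coordinates. Adjacent vertices have product $\pm1$,
so up to signs and reordering they are $(1,-1,0,0,\dots)$ and $(0,1,-1,0,\dots)$.
A vector of square $2$ orthogonal to both has its first three coordinates equal,
and hence zero.

Applying this to the pairs $a,a'$ and $b,b'$ shows that $a$, $b$, and $c$ have
pairwise disjoint supports. Since $z$ has nonzero product with each of them, it
has at least three nonzero coordinates, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $(j,\varepsilon)=(k,1)$ if $d=1$ and $(j,\varepsilon)=(k+1,-1)$ if $d=2$.
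So $e_0$ is $-8k-2$ or $-8k-6$, respectively. In both cases $e_0=-4n+2+4k$, and
the stated wedge is realizable. Suppose that $F$ realizes a pair $(e,h)$ outside
it, and apply Proposition~\ref{ray}.

If $n\equiv1\pmod6$, then $s=1$ and $e=-8k+2h$. Since $k=(n-1)/3$, putting
$h=1+m$ gives list (1).

If $n\equiv2\pmod6$, then $s=1$ and $e=-8k-4+2h$. Here $\det K=3$, so $h\geq3$ by
Proposition~\ref{three}. Since $k=(n-2)/3$, putting $h=3+m$ gives list (2).

If $n\equiv4$ or $5\pmod6$, then $s=-1$ and $\Sigma(F)$ is positive definite.
Corollary~\ref{glue}, applied to $\Sigma(F)$ and the manifold $V_n$ of
Lemma~\ref{filling}, embeds $E_6$ in some $\Z^N$. By Lemma~\ref{E6}, no such $F$
exists.
\end{proof}

\section{Further remarks}

The gluing in Proposition~\ref{three} also excludes some of the pairs that
Theorem~\ref{T2} leaves open.

\begin{exmp}
Suppose that $(4-2n,1)$ is realizable for $T(2,n)$. Then Proposition~\ref{ray}
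and Corollary~\ref{glue} embed $\langle n\rangle$ in $\Z^2$, so $n$ is a sum of
two squares. This is consistent with the M\"obius bands of \cite{sato}, where
$n=5$ and $n=9$. It also shows that $(-38,1)$ is not realizable for $T(2,21)$.
Sato \cite{sato} asked whether all pairs left open by Theorem~\ref{T2} are
realizable, so the answer is no.
\end{exmp}

Gauge theory entered only in the last paragraph of Section~\ref{secT3}. We do not
know whether the conclusion of that paragraph depends on smoothness.

\begin{question}
Does $T(3,4)$ or $T(3,5)$ bound a locally flat nonorientable surface in $B^4$
whose two-fold branched cover is positive definite?
\end{question}

\end{document}
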